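\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Quot}{\operatorname{Quot}}

\begin{document}

\title[Eigenvalues of products: a variational proof]
{Eigenvalues of products of unitary matrices: a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Agnihotri-Woodward and Belkale
that quantum Schubert calculus determines the possible eigenvalues of
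a product of unitary matrices. It includes Belkale's refinement that
the Gromov-Witten invariants equal to one suffice.

The Mehta-Seshadri theorem is not used. Its place is taken by the
first and second derivative tests for an explicit function of the
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Weyl's problem on the spectrum of a sum of Hermitian matrices was
solved by Klyachko \cite{kl}, in terms of the Schubert calculus of
Grassmannians. For products of unitary matrices, a first system of
inequalities was found by Biswas \cite{bi}. Agnihotri and Woodward
\cite{aw} and Belkale \cite{be1} showed that the inequalities may be
indexed by the non-zero Gromov-Witten invariants of Grassmannians, and
Belkale showed that the invariants equal to one are enough.
Teleman-Woodward \cite{tw} and Belkale-Kumar \cite{bk} treat other
compact groups. Entov \cite{en} gives a symplectic explanation of the
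necessity of the inequalities.

The hard direction is sufficiency. The proofs known to us all obtain
the matrices from the theorem of Mehta and Seshadri \cite{ms}, by
which a stable parabolic bundle of parabolic degree zero carries a
flat unitary connection. That theorem rests on a construction of
moduli spaces or on non-linear analysis. A second argument is then
needed to pass from semi-stability to Gromov-Witten invariants. It
uses associativity of the quantum product in \cite{aw}, and the
Harder-Narasimhan filtration in \cite{be1}.

In this paper we prove the result, Theorem \ref{main} below, without
either of these steps. Given eigenvalues $\xi$ which do not occur, we
maximize an explicit function on the compact set of solutions of
$A_1 \cdots A_l = 1$. At the maximum, the first derivative test
produces a common invariant subspace of the $A_j$, and with it an
inequality violated by $\xi$. The second derivative test shows that
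this subspace is a transverse solution of a Schubert problem.
Liouville's theorem shows that it is the only solution, so that the
Gromov-Witten invariant is one. The same use of Liouville's theorem
gives necessity. Irrational and repeated eigenvalues need no separate
treatment, and convexity of the set of eigenvalues comes out as a
consequence. From algebraic geometry we use only basic facts on vector
bundles over $\P^1$ and two standard properties of the Quot scheme.

Several ingredients have earlier sources. That extremal eigenvalues
force a common invariant subspace goes back to Horn \cite{ho}; for
unitary matrices see Falbel-Wentworth \cite{fw}. Our function is a
variant of the distance function used by Kirwan \cite{ki}. The closest
model for the overall argument is the work of Vergne and Walter
\cite{vw} on linear representations, where a Hessian yields the
tangent space condition of Ressayre \cite{re}; see also Paradan
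\cite{pa}. The second order term that we compute is the cup product
familiar from Goldman \cite{go}, and its sign is Riemann's bilinear
inequality with unitary coefficients, as in Deligne-Mostow \cite{dm}.
The Quot scheme and tangent space methods are those of Bertram
\cite{ber} and Belkale \cite{be1,be2}, and it is Belkale's idea to get
the value one from the uniqueness of a sub-bundle. What we add is the
argument of Section \ref{variation}, which makes the existence theorem
for flat connections unnecessary.

The theorem is stated in Section \ref{statement}. Section \ref{quot}
relates Gromov-Witten invariants to bundles that need not be trivial.
Necessity is proved in Section \ref{liouville} and sufficiency in
Section \ref{variation}.

\section{The inequalities (after Agnihotri-Woodward and Belkale)}
\label{statement}

Fix $n \ge 2$ and $l \ge 1$. On
$\t = \{ \mu \in \R^n \mid \sum \mu_a = 0 \}$ consider the affine
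functions
$$ \alpha_a(\mu) = \mu_a - \mu_{a+1} \quad (1 \le a < n), \qquad
\alpha_n(\mu) = 1 + \mu_n - \mu_1 .$$
The alcove $\Alc \subset \t$ is the set where all $\alpha_a \ge 0$.
We call $\mu$ {\em regular} if all $\alpha_a(\mu) > 0$, and call a
point of $\Alc^l$ regular if each of its components is. For
$A \in SU(n)$ there is exactly one $\mu \in \Alc$ such that the
eigenvalues of $A$ are the $e^{2\pi i \mu_a}$. We denote it by
$\lambda(A)$. The map $\lambda$ is continuous, so the set
$$ \Delta_q(l) = \{ (\lambda(A_1),\ldots,\lambda(A_l)) \mid
A_j \in SU(n), \ A_1 \cdots A_l = 1 \} \subset \Alc^l $$
is compact.

\subsection{Gromov-Witten invariants}

Let $0 < r < n$. A complete flag $F$ in $\C^n$ and a subset
$J = \{ a_1 < \cdots < a_r \}$ of $\{1,\ldots,n\}$ determine a
Schubert variety in the Grassmannian of $r$-planes,
$$ \sigma_J(F) = \{ W \in G(r,n) \mid \dim (W \cap F_{a_k}) \ge k, \
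k = 1,\ldots,r \} .$$
Fix distinct points $p_1,\ldots,p_l \in \P^1$, and a coordinate $z$
for which none of them is $\infty$. Let $I = (I_1,\ldots,I_l)$ be a
tuple of $r$-element subsets, and let $d \ge 0$. Take general flags
$F_1,\ldots,F_l$ and count the holomorphic maps
$\varphi: \P^1 \to G(r,n)$ of degree $d$ with
$\varphi(p_j) \in \sigma_{I_j}(F_j)$ for all $j$, an infinite count
being recorded as zero. The result is the Gromov-Witten invariant
$$ \langle I \rangle_d =
\langle [\sigma_{I_1}],\ldots,[\sigma_{I_l}] \rangle_d .$$
In the language of \cite{ber}, it is the coefficient of $q^d$ times
the class dual to $[\sigma_{I_l}]$ in the quantum product
$[\sigma_{I_1}] \star \cdots \star [\sigma_{I_{l-1}}]$.
For $\xi = (\xi_1,\ldots,\xi_l) \in \Alc^l$ write
$$ \xi(I) = \sum_{j=1}^l \sum_{a \in I_j} \xi_{j,a} .$$

\begin{theorem}[Agnihotri-Woodward, Belkale] \label{main}
For $\xi \in \Alc^l$ the following are equivalent:
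\begin{enumerate}
\item[(a)] $\xi \in \Delta_q(l)$;
\item[(b)] $\xi(I) \le d$ for all $r,I,d$ with
$\langle I \rangle_d \neq 0$;
\item[(c)] $\xi(I) \le d$ for all $r,I,d$ with
$\langle I \rangle_d = 1$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is \cite[Theorem 3.1]{aw}. Since (b)
contains (c), we have to prove that (a) implies (b) and that (c)
implies (a).

\begin{example} \label{su2}
Let $n = 2$, $l = 3$ and $\xi_j = (t_j,-t_j)$, with
$0 \le t_j \le 1/2$. Here $G(1,2) = \sigma_{\{2\}} = \P^1$ and
$\sigma_{\{1\}}$ is a point. A constant map is determined by one
value, and a map of degree one by three. This gives the three triangle
inequalities for $t_1,t_2,t_3$, and $t_1 + t_2 + t_3 \le 1$.
\end{example}

\section{Subsheaves and the Quot scheme}
\label{quot}

Let $E \to \P^1$ be a holomorphic bundle of rank $n$ and degree zero,
with a complete flag $F_j$ in each fiber $E_{p_j}$. Coherent
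subsheaves of $E$ are locally free. We say that $S \subset E$ has {\em
type $(I,d)$} if it has rank $r$ and degree $-d$, and near each $p_j$
it has a frame $s_1,\ldots,s_r$ whose values in $E_{p_j}$ satisfy
\begin{equation} \label{type}
s_k(p_j) \in F_{j,a_k}, \qquad \text{where }
I_j = \{ a_1 < \cdots < a_r \} .
\end{equation}
These values may be linearly dependent. If $E$ is trivial and the
flags are general, the sub-{\em bundles} of type $(I,d)$ are the maps
counted by $\langle I \rangle_d$.

We say that a sub-bundle $S$ is in {\em position $I$} if near each
$p_j$ there is a frame $e_{j,1},\ldots,e_{j,n}$ of $E$ such that
$F_{j,a}$ is spanned by $e_{j,1}(p_j),\ldots,e_{j,a}(p_j)$ for every
$a$, and $S$ is spanned by the $e_{j,a}$ with $a \in I_j$. The
$r$-planes near $S_{p_j}$ are then the graphs of matrices $(y_{ba})$,
$a \in I_j$, $b \notin I_j$. In this chart $\sigma_{I_j}(F_j)$ is given
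by the equations
\begin{equation} \label{chart}
y_{ba} = 0 \quad \text{for } a < b .
\end{equation}
Let $N \subset \sHom(S,E/S)$ be the sheaf of homomorphisms whose
matrix at each $p_j$ satisfies \eqref{chart}.

By Grothendieck's theorem \cite{gr1}, $E$ is a sum of line bundles
$\O(k)$. In particular $E$ and its coherent subsheaves are algebraic.
We use the following facts; see \cite{gr2} or \cite[Section 4.4]{se}.
Let $(E_t)_{t \in B}$ be an algebraic family of vector bundles on
$\P^1$.
\begin{enumerate}
\item[(Q1)] The pairs $(t,S)$, where $S \subset E_t$ is a subsheaf of
rank $r$ and degree $-d$, are the points of a scheme $\Quot$ which is
projective over $B$. There is a locally free universal subsheaf on
$\P^1 \times \Quot$.
\item[(Q2)] If $H^1(\sHom(S,E_t/S)) = 0$, then $\Quot \to B$ is smooth
at $(t,S)$, and its fiber has tangent space $\Hom(S,E_t/S)$. When $S$
is a sub-bundle, the derivative of $S \mapsto S_p$ is evaluation at
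$p$.
\end{enumerate}

\begin{lemma} \label{count}
{\rm (i)} If $\langle I \rangle_d \neq 0$, then $E$ has a subsheaf of
type $(I,d)$.

{\rm (ii)} Let $S$ be a sub-bundle of degree $-d$ in position $I$. If
$S$ is the only subsheaf of type $(I,d)$, and $H^1(N) = 0$, then
$d \ge 0$ and $\langle I \rangle_d = 1$.
\end{lemma}

\begin{proof}
We first deform $E$ to the trivial bundle. For $k \ge -m$ there is an
exact sequence
$$ 0 \to \O(-m-1)^{k+m} \to \O(-m)^{k+m+1} \to \O(k) \to 0 .$$
So for large $m$ the bundles $E$ and $\O^n$ are the cokernels of
fiberwise injective maps
$\beta_0, \beta_1 : \O(-m-1)^{nm} \to \O(-m)^{nm+n}$. Let
$B \subset \C$ be the Zariski open set where
$(1-t) \beta_0 + t \beta_1$ is fiberwise injective, and let $E_t$ be
the cokernel. A bundle of degree zero is trivial exactly when its
twist by $\O(-1)$ has no non-zero sections. By semi-continuity, $E_t$
is trivial for all but finitely many $t$.

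Let $T \to B$ be the bundle of $l$-tuples of complete flags in the
fibers of $E_t$ at $p_1,\ldots,p_l$, and let $\tau \in T$ be the point
$(0,F_1,\ldots,F_l)$. Call a point of $T$ {\em good} if the bundle is
trivial and the flags are general. Good points are dense in the
classical topology, which we use from now on. Let
$Z \subset \Quot \times_B T$ be the locus of subsheaves of type
$(I,d)$. Condition \eqref{type} says that the map from the fiber of
the subsheaf at $p_j$ to $E_{t,p_j}/F_{j,a_k}$ has rank at most $r-k$,
for each $k$. Hence $Z$ is closed, and $Z \to T$ is proper by (Q1).

(i) The image of $Z$ is closed and contains the good points, so it
contains $\tau$.

(ii) The quotient $\nu = \sHom(S,E/S)/N$ is a skyscraper sheaf, with
one coordinate for each of the equations \eqref{chart} at
$p_1,\ldots,p_l$. Since $H^1(N) = 0$, the long exact sequence shows
that $H^1(\sHom(S,E/S)) = 0$ and that $\Hom(S,E/S) \to H^0(\nu)$ is
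onto. By (Q2), $\Quot \times_B T \to T$ is smooth at $(S,\tau)$, and
the equations \eqref{chart}, which define $Z$ near this point, have
independent differentials along the fiber. So near $(S,\tau)$ the map
$Z \to T$ is a submersion of manifolds. Its fiber over $\tau$ is a
single point. It therefore maps an open neighborhood $U$ of
$(S,\tau)$, which we may take to consist of sub-bundles, bijectively
onto a neighborhood of $\tau$.

The image of $Z \setminus U$ is closed and misses $\tau$. Thus over
every point near $\tau$ there is exactly one subsheaf of type $(I,d)$,
and it is a sub-bundle. At a good point this says that $d \ge 0$ and
$\langle I \rangle_d = 1$.
\end{proof}

\section{Application of Liouville's theorem}
\label{liouville}

Let $A_1,\ldots,A_l \in SU(n)$ have product $1$, and put
$\eta_j = \lambda(A_j)$. Choose orthonormal bases
$v_{j,1},\ldots,v_{j,n}$ with
$A_j v_{j,a} = e^{2\pi i \eta_{j,a}} v_{j,a}$. We recall the usual
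construction of a bundle from these data \cite{de,ms}.

Let $\Sigma = \P^1 \setminus \{p_1,\ldots,p_l\}$. Join a base point
$o$ to the points $p_j$ by smooth simple arcs $c_j$ in $\C$ which are
straight near their ends, meet only at $o$, and leave $o$ in
counterclockwise order. Let $\gamma_j$ be the loop which follows
$c_j$, circles $p_j$ counterclockwise, and returns. Paths are composed
from left to right. The $\gamma_j$ generate $\pi_1(\Sigma,o)$, subject
only to $\gamma_1 \cdots \gamma_l = 1$. So there is a flat Hermitian
bundle $E$ on $\Sigma$ whose sections are the $\C^n$-valued functions
$s$ on the universal cover with $s \circ \gamma_j = A_j s$. We regard
them as multi-valued functions on $\Sigma$, and near $p_j$ we use the
branch reached along $c_j$.

Extend $E$ holomorphically over $p_j$ by declaring
$$ e_{j,a} = (z-p_j)^{\eta_{j,a}} \, v_{j,a}, \qquad a = 1,\ldots,n, $$
to be a frame. Let $F_{j,a} \subset E_{p_j}$ be spanned by the values
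of its first $a$ members.

Suppose that a subspace $W \subset \C^n$ is, for every $j$, the span
of the $v_{j,a}$ with $a \in I_j$. Then the $W$-valued sections form a
sub-bundle $S_W$ in position $I$. Put
$m_j = \sum_{a \in I_j} \eta_{j,a}$. The matrix $A_j$ multiplies a
generator $w$ of $\det W$ by $e^{2\pi i m_j}$, so
$\eta(I) = \sum m_j$ is an integer. The section
$\prod_j (z-p_j)^{m_j} w$ of $\det S_W$ has no zeros or poles on $\C$,
and has order $-\eta(I)$ at infinity. Therefore
\begin{equation} \label{degree}
\deg S_W = -\eta(I) .
\end{equation}
The same computation for $W = \C^n$ gives $\deg E = 0$, so Lemma
\ref{count} applies to $E$.

The inequality in the next lemma is the elementary direction of the
correspondence in \cite{ms}.

\begin{lemma} \label{bound}
If $E$ has a subsheaf $S$ of type $(I,d)$, then $\eta(I) \le d$. If
moreover $\eta(I) = d$, $\eta$ is regular and $S$ is a sub-bundle,
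then $S$ is the only subsheaf of type $(I,d)$.
\end{lemma}

\begin{proof}
Take a frame of $S$ near $p_j$ as in \eqref{type}, and write
$s_k = \sum_a u_a e_{j,a}$. The $u_a$ are holomorphic, and vanish at
$p_j$ for $a > a_k$. Because $\eta_j \in \Alc$, every term of
\begin{equation} \label{growth}
(z-p_j)^{-\eta_{j,a_k}} s_k =
\sum_a u_a \, (z-p_j)^{\eta_{j,a} - \eta_{j,a_k}} \, v_{j,a}
\end{equation}
is bounded near $p_j$. If $\eta_j$ is regular, the terms with
$a \neq a_k$ tend to zero.

Let $s$ be a meromorphic section of $\det S \cong \O(-d)$ with no
zeros or poles on $\C$. View it as a section of $\bigwedge^r E$, and
with $m_j = \sum_{a \in I_j} \eta_{j,a}$ set
$$ h = \prod_j (z-p_j)^{-m_j} \, s .$$
This is a non-zero multi-valued holomorphic function from
$\C \setminus \{p_1,\ldots,p_l\}$ to $\bigwedge^r \C^n$. The function
$|h|^2$ is single-valued, and it is subharmonic since
$\partial_z \partial_{\bar z} |h|^2 = |h'|^2$. It is bounded near each
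$p_j$, by \eqref{growth}. At infinity $|h| = O(|z|^{d - \eta(I)})$.

Suppose that $\eta(I) \ge d$. By Liouville's theorem, a bounded
subharmonic function on the complement of a finite subset of $\C$ is
constant. So $|h|^2$ is a positive constant. This forces
$\eta(I) = d$, which proves the first claim.

It also forces $h' = 0$. If $\eta$ is regular, let $z \to p_1$ in
\eqref{growth}. We find that the constant $h$ is a multiple of
$\bigwedge_{a \in I_1} v_{1,a}$, which does not depend on $S$. Hence
any subsheaf $S'$ of type $(I,d)$ agrees with $S$ outside a finite
set. If $S$ is a sub-bundle then $S' \subset S$, and $S' = S$ because
the degrees are equal.
\end{proof}

Lemmas \ref{count}(i) and \ref{bound} show that $\eta(I) \le d$
whenever $\langle I \rangle_d \neq 0$. Thus (a) implies (b) in Theorem
\ref{main}.

\section{Variation of the eigenvalues}
\label{variation}

Let $\xi \in \Alc^l \setminus \Delta_q(l)$. We look for $(I,d)$ with
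$\langle I \rangle_d = 1$ and $\xi(I) > d$. If $l = 1$ then
$\xi \neq 0$, and we take $I_1 = \{1\}$, $d = 0$.

Assume from now on that $l \ge 2$. Then $\Delta_q(l)$ contains a
regular point: take $A_1 = \cdots = A_{l-1}$ close to $1$ with
distinct eigenvalues, and $A_l = A_1^{1-l}$. Using the Euclidean norm
on $\t^l$, define
$$ f(\eta) = \sum_{j=1}^l \sum_{a=1}^n \log \alpha_a(\eta_j)
\; - \; (nl+1) \log | \eta - \xi | .$$
This is a continuous map $\Delta_q(l) \to [-\infty,\infty)$, finite
exactly at the regular points. So it attains its maximum at a regular
point $\eta$. Fix matrices $A_j$ with product $1$ and
$\lambda(A_j) = \eta_j$, and keep the notation of Section
\ref{liouville} for them.

\subsection{The first variation}

Let $x \in \t^l$ be the gradient at $\eta$ of $f$, regarded as a
function on a neighborhood of $\eta$ in $\t^l$. Differentiating along
the segment from $\eta$ to $\xi$ gives
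\begin{equation} \label{towards}
\sum_{j,a} x_{j,a} (\xi_{j,a} - \eta_{j,a}) =
\sum_{j,a} \left( \frac{\alpha_a(\xi_j)}{\alpha_a(\eta_j)} - 1 \right)
+ nl + 1 > 0 .
\end{equation}
Let $X_j$ be the traceless Hermitian matrix with
$X_j v_{j,a} = x_{j,a} v_{j,a}$.

Since $A_j$ has simple eigenvalues, $\lambda$ is smooth near $A_j$.
Multiply $A_j$ on either side by $e^{2\pi i t H}$, with $H$ traceless
Hermitian. By the usual formula for the perturbation of a simple
eigenvalue, $\eta_{j,a}$ changes by
$t \, v_{j,a}^* H v_{j,a} + O(t^2)$. So $f$ changes by
\begin{equation} \label{first}
t \Tr (X_j H) + O(t^2) .
\end{equation}

\begin{lemma} \label{subspace}
The matrices $X_j$ are all equal to one matrix $X$. There is a real
number $\theta$ such that the sets
$I_j = \{ a \mid x_{j,a} > \theta \}$ have a common cardinality $r$,
with $0 < r < n$, and $\xi(I) > \eta(I)$.
\end{lemma}

\begin{proof}
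Replacing $A_j, A_{j+1}$ by
$A_j e^{2\pi i tH}, e^{-2\pi i tH} A_{j+1}$ preserves the product. By
maximality and \eqref{first}, $\Tr((X_j - X_{j+1})H) = 0$ for all $H$,
so $X_j = X_{j+1}$. In particular $|I_j|$ is independent of $j$, for
any $\theta$.

Since $\sum_{j,a} (\xi_{j,a} - \eta_{j,a}) = 0$, the left side of
\eqref{towards} equals
$$ \int_{\R} \ \sum_{x_{j,a} > \theta} (\xi_{j,a} - \eta_{j,a})
\ d\theta .$$
So the integrand, which is $\xi(I) - \eta(I)$, is positive for some
$\theta$. It vanishes when $r = 0$ or $r = n$.
\end{proof}

Let $W$ be the sum of the eigenspaces of $X$ with eigenvalue greater
than $\theta$. For every $j$ it is spanned by the $v_{j,a}$ with
$a \in I_j$. It therefore defines a sub-bundle $S = S_W$ of $E$ in
position $I$, and a sheaf $N$ as in Section \ref{quot}.

\subsection{The second variation}

\begin{lemma} \label{vanish}
$H^1(N) = 0$.
\end{lemma}

\begin{proof}
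Suppose not. By Serre duality there is a non-zero holomorphic one-form
on $\P^1$ with values in $N^*$. We will use it to increase $f$.

Identify $E/S$ with the sub-bundle defined by $W^\perp$. Over $\Sigma$
the form can be written $\Phi \, dz$, where $\Phi$ is a multi-valued
holomorphic matrix which maps $W^\perp$ to $W$ and is zero on $W$.
Continuation along $\gamma_j$ conjugates $\Phi$ by $A_j$. For
$a \in I_j$ and $b \notin I_j$, let $\varepsilon_{ab}$ be the
elementary map $e_{j,b} \mapsto e_{j,a}$. By \eqref{chart}, a frame of
$N^*$ near $p_j$ consists of
$$ \varepsilon_{ab} \quad (a > b), \qquad
(z-p_j)^{-1} \varepsilon_{ab} \quad (a < b) .$$
Their norms are $|z-p_j|^{\eta_{j,a} - \eta_{j,b}}$ and
$|z-p_j|^{\eta_{j,a} - \eta_{j,b} - 1}$ respectively. Since $\eta$ is
regular, all these exponents exceed $-1$. Hence
\begin{equation} \label{integrable}
|\Phi| = O(|z-p_j|^{\kappa - 1}) \quad \text{for some } \kappa > 0 .
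\end{equation}
It follows that the closed $\su(n)$-valued form
$$ \omega = \Phi \, dz - \Phi^* d\bar z $$
is integrable along each arc $c_j$, up to its end point $p_j$.

Let $t$ be real. Along any path on which a branch of $\omega$ is
integrable, Picard iteration solves $dg = t g \omega$ with initial
value $1$, as a convergent power series in $t$. We call the final
value the {\em transport} along the path. It lies in $SU(n)$ and is
multiplicative under composition of paths. Let $g_j = g_j(t)$ be the
transport along $c_j$.

Cutting $\P^1$ along the arcs gives a polygon $D$ with $2l$ sides. Its
boundary, run in the {\em negative} direction, is the path $\gamma$
that goes out and back along $c_1$, then along $c_2$, and so on. This
is the limit of $\gamma_1 \cdots \gamma_l$ as the small circles
shrink. Continue $\omega$ over $D$ from the initial point of $\gamma$,
and put $U_j = A_1 \cdots A_j$, so that $U_0 = U_l = 1$. On the way
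out along $c_j$ we meet the branch used to define $g_j$, conjugated by
$U_{j-1}$. On the way back it is conjugated by $U_j$. So the transport
along $\gamma$ is
\begin{equation} \label{product}
M = \prod_{j=1}^l
(U_{j-1} g_j U_{j-1}^{-1}) (U_j g_j^{-1} U_j^{-1})
= \prod_{j=1}^l g_j A_j g_j^{-1} .
\end{equation}

We compute $M$ a second time. Let $Y$ be the primitive of $\omega$ on
$D$ which vanishes at the initial point of $\gamma$. By
\eqref{integrable} it is continuous up to the corners. Then
$\int_\gamma \omega = 0$, and Picard iteration and Stokes' theorem
give
$$ M = 1 + t \int_\gamma \omega + t^2 \int_\gamma Y \omega + O(t^3)
= 1 - t^2 \int_D \omega \wedge \omega + O(t^3) .$$
Stokes' theorem applies because, by \eqref{integrable},
$\omega \wedge \omega$ is integrable and a circle of radius $\delta$
about $p_j$ contributes $O(\delta^\kappa)$. Writing
$d^2 z = \frac{i}{2} dz \wedge d\bar z$ for the area form, we have
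$\omega \wedge \omega = 2i \, (\Phi\Phi^* - \Phi^*\Phi) \, d^2 z$.
Thus
\begin{equation} \label{second}
M^{-1} = 1 + 2i t^2 R + O(t^3), \qquad
R = \int_D (\Phi \Phi^* - \Phi^* \Phi) \, d^2 z .
\end{equation}
The matrix $R$ is traceless Hermitian and preserves $W$ and $W^\perp$.
It is positive semi-definite and non-zero on $W$, and negative
semi-definite on $W^\perp$. Since $X - \theta$ is positive definite on
$W$ and negative semi-definite on $W^\perp$,
$$ \Tr (XR) = \Tr ((X - \theta) R) > 0 .$$

By \eqref{product}, the matrices
$$ g_1 A_1 g_1^{-1}, \ \ldots, \ g_{l-1} A_{l-1} g_{l-1}^{-1}, \ \
g_l A_l g_l^{-1} M^{-1} $$
have product $1$. The first $l-1$ are conjugate to
$A_1,\ldots,A_{l-1}$. Since $g_l = 1 + O(t)$, \eqref{second} shows
that the last is conjugate to
$$ A_l \, g_l^{-1} M^{-1} g_l = A_l \, (1 + 2it^2 R + O(t^3)) .$$
By \eqref{first}, the value of $f$ at the corresponding point of
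$\Delta_q(l)$ is
$$ f(\eta) + \frac{t^2}{\pi} \Tr(XR) + O(t^3) .$$
For small $t \neq 0$ this exceeds the maximum $f(\eta)$, a
contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Put $d = \eta(I)$.
By \eqref{degree}, the sub-bundle $S$ has degree $-d$. By Lemma
\ref{bound} it is the only subsheaf of type $(I,d)$, and by Lemma
\ref{vanish} we have $H^1(N) = 0$. So $\langle I \rangle_d = 1$, by
Lemma \ref{count}(ii). On the other hand $\xi(I) > d$, by Lemma
\ref{subspace}. Hence every $\xi \in \Alc^l$ outside $\Delta_q(l)$
violates (c). \qed

\begin{example}
The sign in Lemma \ref{vanish} can be seen in Example \ref{su2}. Take
diagonal matrices with product $1$ and $t_1 = t_2 + t_3$, where
$0 < t_j < 1/2$. There are two invariant lines, both with $d = 0$. The
first has $I = (\{1\},\{2\},\{2\})$ and $N = \O(-1)$. Here
$H^1(N) = 0$, and the inequality $t_1 \le t_2 + t_3$ holds on
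$\Delta_q(3)$. The second has $I = (\{2\},\{1\},\{1\})$ and
$N = \O(-2)$. Here $H^1(N) \neq 0$, and the deformation in the proof
opens the degenerate triangle, making $t_2 + t_3 - t_1$ positive.
\end{example}

\end{document}
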